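\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Aff}{Aff}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\LI}{\mathrm{L}}
\newcommand{\dua}[2]{\langle #1,#2\rangle}
\newcommand{\valpha}{{\bm{\alpha}}}
\newcommand{\vpsi}{{\bm{\psi}}}
\newcommand{\vphi}{{\bm{\varphi}}}
\newcommand{\vchi}{{\bm{\chi}}}
\newcommand{\vsigma}{{\bm{\sigma}}}
\newcommand{\vxi}{{\bm{\xi}}}
\newcommand{\vLambda}{{\bm{\Lambda}}}
\newcommand{\vx}{\mathbf{x}}
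\newcommand{\vt}{\mathbf{t}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vA}{\mathbf{A}}

\title{A short proof of the Hohenberg--Kohn theorem\\ for the multi-mode Dicke model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hohenberg--Kohn theorem of Bakkestuen, Csirik, Laestadius, and Penz for the multi-mode Dicke Hamiltonian is proved in one paragraph, for any number of two-level systems and modes, and for regular and irregular magnetizations alike. Beyond the variational principle, the only input is that a hyperplane has measure zero. A few more lines show that the regularity hypothesis can be dropped if no hopping amplitude vanishes. We also find that the Levy--Lieb optimizers at interior magnetizations are ground states, which extends unique pure-state $v$-representability from the quantum Rabi model to the Dicke model.
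\end{abstract}

\section{Introduction}

Density-functional theory (DFT) describes a quantum ground state through the few expectation values that couple to external potentials. Its starting point is the theorem of Hohenberg and Kohn~\cite{HK}, by which these values determine the potentials, and its variational form is due to Levy~\cite{Levy} and Lieb~\cite{Lieb}. The same program can be pursued for matter coupled to quantized light~\cite{Ruggenthaler,PF}. A basic test case is the multi-mode Dicke model, in which $N$ two-level systems interact with $M$ photon modes and the density variables are a magnetization and a displacement.

Bakkestuen, Csirik, Laestadius, and Penz~\cite{Dicke} developed DFT for this model and proved its Hohenberg--Kohn theorem. Their proof invokes Garrigue's strong unique continuation theorem for systems~\cite{Garrigue}, follows a vanishing eigenvalue of a matrix-valued function through space, and ends with a case distinction based on the Fredholm alternative. It is the only proof of the full statement that we know of. The closest other work is that of Bakkestuen \emph{et al.}~\cite[Sec.~III]{Rabi}, who treat a single mode and use a second, equivalent definition of regular magnetizations. Finite-dimensional counterparts are given by Penz and van Leeuwen~\cite{Graph} and by Wang \emph{et al.}~\cite{Unified}.

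The objective of this note is a minimal proof of the full theorem. We keep the classical plan, also followed in~\cite{Dicke,Rabi}: first show that the two Hamiltonians share a ground state, then subtract the Schr\"odinger equations (see~\cite{Review} for this division). No novelty is claimed for that plan, nor any priority over the single-mode argument of~\cite{Rabi}. The simplification comes from viewing the difference of the Hamiltonians as \emph{one affine function} of the spin index and the field coordinate, and reading every assertion of the theorem off this function. Unique continuation is needed in electronic DFT because a difference of potentials can vanish on a large set without being zero. An affine function cannot, so no information on the zeros of the wavefunction is required. Regularity is used once, directly in its original form, and for the usual Dicke model it can be avoided altogether.

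Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:HK} states the \emph{Hohenberg--Kohn theorem} and its version without regularity. Section~\ref{sec:LL} applies them to the \emph{constrained-search functionals} and recovers, in stronger form, the results of~\cite{Dicke} on low-lying eigenstates and on $v$-representability in the \emph{quantum Rabi model}. The proof of the Hohenberg--Kohn theorem is the first paragraph of Section~\ref{sec:proofHK} and depends only on Section~\ref{sec:prelim}. No result of~\cite{Dicke} is assumed anywhere.

\section{Preliminary notions}\label{sec:prelim}

\subsection{Notations and function spaces}

Let $N,M\ge1$ and $\HC=L^2(\RR^M,\CC^{2^N})$. The components $\psi^\valpha$ of $\vpsi\in\HC$ are labeled by the vertices $\valpha\in\{-1,1\}^N$ of the cube, which we regard as points of $\RR^N$. If $\valpha[n]$ denotes $\valpha$ with its $n$th sign reversed, the Pauli matrices act by
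\[
(\sigma_z^n\vpsi)^\valpha=\alpha_n\psi^\valpha,\qquad
(\sigma_x^n\vpsi)^\valpha=\psi^{\valpha[n]},
\]
and they are collected into vectors $\vsigma_z$ and $\vsigma_x$. We work on the dense subspace
\[
Q_0=\{\vpsi\in\HC:\|\nabla\vpsi\|^2+\|\vx\vpsi\|^2<\infty\}.
\]

\subsection{Multi-mode Dicke Hamiltonian}

Fix any coupling matrix $\vLambda\in\RR^{M\times N}$ and any hopping amplitudes $\vt\in\RR^N$. For potentials $\vv\in\RR^N$ and $\vj\in\RR^M$, put
\[
\vH_0=-\Delta+|\vx|^2+\vx\cdot\vLambda\vsigma_z-\vt\cdot\vsigma_x,\qquad
\vH(\vv,\vj)=\vH_0+\vv\cdot\vsigma_z+\vj\cdot\vx .
\]
These differ from the harmonic oscillator by terms of at most linear growth, so they define closed, semibounded quadratic forms on $Q_0$. A \emph{ground state} is a unit vector of $Q_0$ that attains the lowest expectation value $E(\vv,\vj)$ of $\vH(\vv,\vj)$.

For a Hermitian form $\vA$ on $Q_0$, we write $\vA\vpsi=0$ if $\dua{\vchi}{\vA\vpsi}=0$ for all $\vchi\in Q_0$. When $\vA$ is multiplication by a matrix function of at most linear growth, $\vA\vpsi$ lies in $\HC$ and this equation holds almost everywhere. The variational principle is used in the form
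\begin{equation}\label{eq:var}
\vA\ge0\quad\text{and}\quad\dua{\vpsi}{\vA\vpsi}=0
\qquad\Longrightarrow\qquad \vA\vpsi=0,
\end{equation}
which follows from the Cauchy--Schwarz inequality for $\vA$.

\subsection{Constraints}

The \emph{magnetization} and the \emph{displacement} of a unit vector $\vpsi\in Q_0$ are
\begin{equation}\label{eq:dens}
\vsigma_\vpsi=\dua{\vpsi}{\vsigma_z\vpsi}=\sum_\valpha\|\psi^\valpha\|^2\,\valpha,\qquad
\vxi_\vpsi=\dua{\vpsi}{\vx\vpsi}.
\end{equation}
Let $\MC_{\vsigma,\vxi}$ be the set of unit vectors in $Q_0$ with $\vsigma_\vpsi=\vsigma$ and $\vxi_\vpsi=\vxi$, and let $I(\vpsi)=\{\valpha:\|\psi^\valpha\|\ne0\}$.

\section{Main results}

All proofs are collected in Section~\ref{sec:proofs}.

\subsection{Hohenberg--Kohn theorem}\label{sec:HK}

As in~\cite{Dicke}, a point $\vsigma\in[-1,1]^N$ is called \emph{regular} if, whenever it is written as a convex combination of vertices, the vertices with nonzero weight have affine hull $\RR^N$. The following is \cite[Theorem~III.2]{Dicke}.

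\begin{theorem}[Hohenberg--Kohn]\label{thm:HK}
For $i=1,2$, let $\vpsi^{(i)}$ be a ground state of $\vH(\vv^{(i)},\vj^{(i)})$ with energy $E^{(i)}$, and assume that both states belong to the same set $\MC_{\vsigma,\vxi}$. Then each of them is a ground state of both Hamiltonians, and $\vj^{(1)}=\vj^{(2)}$. Moreover:
\begin{enumerate}[(i)]
\item For regular $\vsigma$, one has $\vv^{(1)}=\vv^{(2)}$.
\item For every $\vsigma$, regular or not, one has
\[
(\vv^{(1)}-\vv^{(2)})\cdot\valpha=E^{(1)}-E^{(2)}
\qquad\text{for all }\valpha\in I(\vpsi^{(1)})\cup I(\vpsi^{(2)}).
\]
\end{enumerate}
\end{theorem}

Regularity makes no reference to the Hamiltonian. Once the hopping term is taken into account, it is usually unnecessary.

\begin{theorem}[Hohenberg--Kohn without regularity]\label{thm:strong}
In the setting of Theorem~\ref{thm:HK}, $v_n^{(1)}=v_n^{(2)}$ for every $n$ with $t_n\ne0$. Thus, if no $t_n$ vanishes, every ground-state pair $(\vsigma,\vxi)$ determines $(\vv,\vj)$.
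\end{theorem}

The assumption $\vt\neq\bm0$ made in~\cite{Dicke} is not enough for the last conclusion.

\begin{example}
Take $N=3$, $M=1$, $\vLambda=(1,1,0)$, $\vt=(0,0,1)$, $\vv=(s,-s,0)$, and $\vj=0$. Both $\sigma_z^1$ and $\sigma_z^2$ are conserved, and the lowest energy in the sector $(\alpha_1,\alpha_2)$ is $s(\alpha_1-\alpha_2)-\frac14(\alpha_1+\alpha_2)^2$. The lowest states of the sectors $(1,1)$ and $(-1,-1)$ do not depend on $s$. Their equal-weight superposition lies in $\MC_{\bm0,0}$ and is a ground state for all $|s|\le\frac12$.
\end{example}

\subsection{Levy--Lieb and Lieb functionals}\label{sec:LL}

On $[-1,1]^N\times\RR^M$, the Levy--Lieb functional is
\[
F_\LL(\vsigma,\vxi)=\inf_{\vpsi\in\MC_{\vsigma,\vxi}}\dua{\vpsi}{\vH_0\vpsi},
\]
and a state attaining this infimum is called an \emph{optimizer}. The Lieb functional $F_\LI$ is the corresponding infimum over density matrices $\sum_kp_k|\vpsi_k\rangle\langle\vpsi_k|$ of finite energy, meaning that
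\begin{equation}\label{eq:finite}
\sum_kp_k\big(\|\nabla\vpsi_k\|^2+\|\vx\vpsi_k\|^2\big)<\infty .
\end{equation}

\begin{theorem}[Optimizers are ground states]\label{thm:LL}
The functional $F_\LL$ is convex and equals $F_\LI$, and optimizers always exist. For $(\vsigma,\vxi)\in(-1,1)^N\times\RR^M$ the following hold.
\begin{enumerate}[(i)]
\item There is a pair $(\vv,\vj)$ such that every optimizer is a ground state of $\vH(\vv,\vj)$.
\item If $\vsigma$ is regular or no $t_n$ vanishes, then no other pair of potentials has an optimizer as an eigenstate, and $F_\LL$ is differentiable at $(\vsigma,\vxi)$ with gradient $-(\vv,\vj)$.
\item If no $t_n$ vanishes, the ground state, and hence the optimizer, is unique up to a phase. If all $t_n>0$, it can be chosen with all components positive almost everywhere.
\end{enumerate}
On the other hand, if $t_n\neq0$, then no ground state has $\sigma_n=\pm1$.
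\end{theorem}

Regular points lie in the open cube, so (i) and (ii) improve \cite[Theorem~III.9]{Dicke}, which allows an optimizer to be as high as the $(N+M)$th excited state. For $N=M=1$ we recover the unique $v$-representability and differentiability results \cite[Theorem~III.19, Proposition~III.20]{Dicke}.

The proof combines the classical square-root construction behind the convexity of the kinetic energy~\cite{Lieb,LiebLoss} with the Perron--Frobenius method~\cite[Sec.~XIII.12]{RS}. The latter was applied to the Rabi model by Hirokawa and Hiroshima~\cite{HH} and to lattice DFT in~\cite{Graph}. For the Pauli--Fierz Hamiltonian, Csirik \emph{et al.}~\cite{PF} obtain $F_\LL=F_\LI$ by a different mechanism, purification with soft photons.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Section~\ref{sec:HK}}\label{sec:proofHK}

\begin{proof}[Proof of Theorem~\ref{thm:HK}]
Let $\vA_i=\vH(\vv^{(i)},\vj^{(i)})-E^{(i)}\ge0$. The difference $\vA_1-\vA_2$ is multiplication by the affine function
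\[
d(\valpha,\vx)=(\vv^{(1)}-\vv^{(2)})\cdot\valpha+(\vj^{(1)}-\vj^{(2)})\cdot\vx-(E^{(1)}-E^{(2)}),
\]
so its expectation value in either state is $d(\vsigma,\vxi)$. Therefore
\[
0\le\dua{\vpsi^{(2)}}{\vA_1\vpsi^{(2)}}=d(\vsigma,\vxi)=-\dua{\vpsi^{(1)}}{\vA_2\vpsi^{(1)}}\le0 .
\]
Each state is thus a ground state of both Hamiltonians, and \eqref{eq:var} gives
\begin{equation}\label{eq:key}
d\,\vpsi^{(i)}=\vA_1\vpsi^{(i)}-\vA_2\vpsi^{(i)}=0 .
\end{equation}
For $\valpha\in I(\vpsi^{(i)})$, the affine function $d(\valpha,\cdot)$ then vanishes on a set of positive measure. Hyperplanes have measure zero, so it vanishes identically, which says that $\vj^{(1)}=\vj^{(2)}$ and that (ii) holds. If $\vsigma$ is regular, then $\Aff I(\vpsi^{(i)})=\RR^N$ by \eqref{eq:dens}. Hence $d$ vanishes everywhere, which gives (i).
\end{proof}

To do without regularity, we apply \eqref{eq:var} once more.

\begin{lemma}\label{lem:edge}
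If $t_n\ne0$ and $\vpsi$ is a ground state of $\vH(\vv,\vj)$, then $I(\vpsi)$ contains a pair $\valpha,\valpha[n]$.
\end{lemma}

\begin{proof}
Otherwise $\dua{\vpsi}{\sigma_x^n\vpsi}=\sum_\valpha\dua{\psi^\valpha}{\psi^{\valpha[n]}}=0$. Then both nonnegative forms
\[
\vA=\vH(\vv,\vj)-E(\vv,\vj)\qquad\text{and}\qquad
\sigma_z^n\vA\sigma_z^n=\vA+2t_n\sigma_x^n
\]
have expectation value zero in $\vpsi$. By \eqref{eq:var}, $2t_n\sigma_x^n\vpsi=0$, which is impossible since $\sigma_x^n$ is unitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take a pair $\valpha,\valpha[n]\in I(\vpsi^{(1)})$ from Lemma~\ref{lem:edge}. Subtracting the two identities of Theorem~\ref{thm:HK}~(ii) leaves $2\alpha_n(v_n^{(1)}-v_n^{(2)})=0$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:LL}}

Conjugation by $\sigma_z^n$ reverses the sign of $t_n$ and preserves \eqref{eq:dens}, so we may assume that all $t_n\ge0$. We use the following standard facts.
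\begin{enumerate}[(a)]
\item The embedding of $Q_0$, with the form norm of $-\Delta+|\vx|^2$, into $\HC$ is compact~\cite[Sec.~XIII.14]{RS}.
\item For real $f,g\in H^1(\RR^M)$, the function $u=\sqrt{f^2+g^2}$ lies in $H^1(\RR^M)$ and satisfies $\|\nabla u\|^2\le\|\nabla f\|^2+\|\nabla g\|^2$~\cite[Theorem~7.8]{LiebLoss}.
\item A convex function on $\RR^{N+M}$ has a subgradient at each interior point of the set where it is finite, and it is differentiable there if the subgradient is unique~\cite[Theorems~23.4 and~25.1]{Rockafellar}.
\item The heat kernel of the harmonic oscillator is strictly positive (Mehler's formula). Its resolvent below the spectrum therefore maps nonzero nonnegative functions to functions that are positive almost everywhere.
\end{enumerate}

\begin{lemma}\label{lem:sqrt}
Let $\vpsi_k\in Q_0$ be finitely or countably many unit vectors, and let $p_k\ge0$ satisfy $\sum_kp_k=1$ and \eqref{eq:finite}. Then $\varphi^\valpha=\big(\sum_kp_k|\psi_k^\valpha|^2\big)^{1/2}$ defines a unit vector $\vphi\in Q_0$ with
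\[
(\vsigma_\vphi,\vxi_\vphi)=\sum_kp_k(\vsigma_{\vpsi_k},\vxi_{\vpsi_k}),\qquad
\dua{\vphi}{\vH_0\vphi}\le\sum_kp_k\dua{\vpsi_k}{\vH_0\vpsi_k}.
\]
\end{lemma}

\begin{proof}
Multiplication by a function of $(\valpha,\vx)$ has the same expectation value in $\vphi$ as in the ensemble. This takes care of the norm, the constraints, and the term $|\vx|^2+\vx\cdot\vLambda\vsigma_z$. Repeated use of (b) on real and imaginary parts gives $\|\nabla\varphi^\valpha\|^2\le\sum_kp_k\|\nabla\psi_k^\valpha\|^2$ for finite sums, and weak lower semicontinuity extends this to infinite sums. The hopping term does not increase either, because $t_n\ge0$ and, by the Cauchy--Schwarz inequality,
$\sum_kp_k\operatorname{Re}\big(\overline{\psi_k^\valpha}\,\psi_k^{\valpha[n]}\big)\le\varphi^\valpha\varphi^{\valpha[n]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LL}]
The set $\MC_{\vsigma,\vxi}$ contains the state with components
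\[
\pi^{-M/4}e^{-|\vx-\vxi|^2/2}\prod_{n=1}^N\sqrt{(1+\alpha_n\sigma_n)/2},
\]
so $F_\LL$ is finite. By (a), a minimizing sequence has a subsequence that converges weakly in $Q_0$ and strongly in $\HC$. The constraints pass to the limit, the one on $\vxi$ because $\dua{\vpsi_k}{\vx\vpsi_k}$ pairs a strongly with a weakly convergent sequence. The energy is weakly lower semicontinuous, so the limit is an optimizer. Lemma~\ref{lem:sqrt} shows that $F_\LL$ is convex and that $F_\LL\le F_\LI$. The reverse inequality holds because pure states are density matrices.

For (i), note that $E(\vv,\vj)$ is the infimum of $F_\LL(\vsigma',\vxi')+\vv\cdot\vsigma'+\vj\cdot\vxi'$ over all $(\vsigma',\vxi')$. Hence $-(\vv,\vj)$ is a subgradient of $F_\LL$ at $(\vsigma,\vxi)$ if and only if
\[
F_\LL(\vsigma,\vxi)+\vv\cdot\vsigma+\vj\cdot\vxi=E(\vv,\vj),
\]
that is, if and only if the optimizers are ground states of $\vH(\vv,\vj)$. A subgradient exists by (c).

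For (ii), suppose that an optimizer $\vpsi$ is also an eigenstate of $\vH(\vv',\vj')$. Subtracting the two eigenvalue equations gives $d\,\vpsi=0$ for an affine function $d$, as in \eqref{eq:key}. As there, $\vj'=\vj$ and $d(\valpha,\cdot)=0$ for all $\valpha\in I(\vpsi)$. Regularity, or Lemma~\ref{lem:edge} applied to the ground state $\vpsi$ of $\vH(\vv,\vj)$, then gives $\vv'=\vv$. In particular the subgradient is unique, and (c) applies.

For (iii), write $E=E(\vv,\vj)$ and let $\vphi\ne0$ be a nonnegative solution of $\vH(\vv,\vj)\vphi=E\vphi$. With the shifted oscillators $h_\valpha=-\Delta+|\vx|^2+\vx\cdot(\vLambda\valpha+\vj)+\vv\cdot\valpha$ and a large constant $C$, we have
\[
\varphi^\valpha=(h_\valpha+C)^{-1}\Big((E+C)\varphi^\valpha+\sum_nt_n\varphi^{\valpha[n]}\Big).
\]
By (d), $\varphi^\valpha>0$ almost everywhere as soon as $\varphi^\valpha$ or one of the $\varphi^{\valpha[n]}$ is nonzero. The cube is connected, so all components are positive. Now let $\vpsi$ be a real ground state. By Lemma~\ref{lem:sqrt}, its componentwise modulus $|\vpsi|$ is a ground state too. Thus $|\vpsi|-\vpsi$ is either zero or strictly positive, and it follows that $\vpsi$ is strictly positive or strictly negative. No two real ground states can then be orthogonal. Since the Hamiltonian is real, the ground state is unique up to a phase.

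Finally, $\sigma_n=\pm1$ forces $\alpha_n=\sigma_n$ for all $\valpha\in I(\vpsi)$ by \eqref{eq:dens}. For a ground state with $t_n\ne0$, this contradicts Lemma~\ref{lem:edge}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HK} P.~Hohenberg and W.~Kohn, ``Inhomogeneous electron gas,'' Phys. Rev. \textbf{136}, B864 (1964).

\bibitem{Levy} M.~Levy, ``Universal variational functionals of electron densities, first-order density matrices, and natural spin-orbitals and solution of the $v$-representability problem,'' Proc. Natl. Acad. Sci. USA \textbf{76}, 6062 (1979).

\bibitem{Lieb} E.~H. Lieb, ``Density functionals for Coulomb systems,'' Int. J. Quantum Chem. \textbf{24}, 243 (1983).

\bibitem{Ruggenthaler} M.~Ruggenthaler, ``Ground-state quantum-electrodynamical density-functional theory,'' arXiv:1509.01417.

\bibitem{PF} M.~A. Csirik, A.~Laestadius, M.~Penz, and E.~I. Tellgren, ``Density functionals for the Pauli--Fierz Hamiltonian,'' arXiv:2611.01208 (2026).

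\bibitem{Dicke} V.~H. Bakkestuen, M.~A. Csirik, A.~Laestadius, and M.~Penz, ``Density-functional theory for the Dicke Hamiltonian,'' arXiv:2409.13767 (2024). Statement numbers refer to the arXiv version.

\bibitem{Garrigue} L.~Garrigue, ``Unique continuation for many-body Schr\"odinger operators and the Hohenberg--Kohn theorem. II. The Pauli Hamiltonian,'' arXiv:1901.03207 (2019).

\bibitem{Rabi} V.~H. Bakkestuen, V.~Falm{\aa}r, M.~Lotfigolian, M.~Penz, M.~Ruggenthaler, and A.~Laestadius, ``Quantum-electrodynamical density-functional theory exemplified by the quantum Rabi model,'' J. Phys. Chem. A \textbf{129}, 2337 (2025); arXiv:2411.15256.

\bibitem{Graph} M.~Penz and R.~van Leeuwen, ``Density-functional theory on graphs,'' J. Chem. Phys. \textbf{155}, 244111 (2021); arXiv:2106.15370.

\bibitem{Unified} C.-C. Wang, J.~Liebert, M.~Penz, and C.~Schilling, ``Unified framework for functional theories of quantum systems,'' arXiv:2606.06676 (2026).

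\bibitem{Review} M.~Penz, E.~I. Tellgren, M.~A. Csirik, M.~Ruggenthaler, and A.~Laestadius, ``The structure of the density-potential mapping. Part I: Standard density-functional theory,'' arXiv:2211.16627 (2022).

\bibitem{LiebLoss} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed. (American Mathematical Society, 2001).

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators} (Academic Press, 1978).

\bibitem{HH} M.~Hirokawa and F.~Hiroshima, ``Absence of energy level crossing for the ground state energy of the Rabi model,'' arXiv:1207.4020 (2012).

\bibitem{Rockafellar} R.~T. Rockafellar, \emph{Convex Analysis} (Princeton University Press, 1970).

\end{thebibliography}

\end{document}
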